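\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\R}^n}
\newcommand{\Mnn}{{\mathbb M}^{n{\times}n}_{sym}}
\newcommand{\MD}{{\mathbb M}^{n{\times}n}_D}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hn}{{\mathcal H}^{n-1}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ol}{\overline}

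\title[A short existence proof in perfect plasticity]
{A short proof of the existence of quasistatic\\ evolutions in perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Dal Maso, DeSimone, and Mora on the existence of quasistatic evolutions in small strain perfect plasticity, with mixed boundary conditions and with body and surface forces. The duality theory between stresses and plastic strains is replaced by a single mollification of the safe-load stress, which stays bounded on the loaded part of the boundary. Both inequalities in the energy balance are then deduced from one algebraic identity. The unknowns are neither interpolated nor differentiated in time.
\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} perfect plasticity, quasistatic evolution, safe-load condition, incremental problems, functions with bounded deformation.

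\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 74C05 (49J45, 74G65, 47J20)
}

\tableofcontents

\section{Introduction}

This paper is concerned with the existence of quasistatic evolutions in Prandtl-Reuss plasticity. A body $\Om\subset\Rn$ is driven by a displacement $w(t)$ imposed on a part $\Ga_0$ of its boundary, by a traction $g(t)$ on the remaining part $\Ga_1$, and by a volume force $f(t)$. Formally, the displacement $u$, the elastic and plastic strains $e$ and $p$, and the stress $\sigma=\C e$ obey the following laws:
\begin{itemize}
\smallskip
\item[(cf1)] compatibility: $Eu=e+p$ and $\tr p=0$ in $\Om$, and $u=w$ on $\Ga_0$;
\item[(cf2)] balance of forces: $-\dv\sigma=f$ in $\Om$, and $\sigma\nu=g$ on $\Ga_1$;
\item[(cf3)] yield condition: the deviator $\sigma_D$ lies in a compact convex set $K$;
\item[(cf4)] maximum plastic work: $\sigma_D{\,:\,}\dot p=H(\dot p)$, where $H$ is the support function of~$K$.
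\smallskip
\end{itemize}
Plastic strain can concentrate, so $p$ has to be sought among measures and $u$ in the space $BD(\Om)$.

The first existence results are due to Johnson \cite{Joh} and Suquet \cite{Suq}, who used viscoplastic regularizations. Dal Maso, DeSimone, and Mora \cite{DDM} recast the problem as a global stability condition and an energy balance, in the sense of the theory of rate-independent processes \cite{Mie-The}, \cite{Mai-Mie}. They proved by time discretization that, under a uniform safe-load condition, an evolution issues from every stable initial state \cite[Theorem~4.5]{DDM}. Heterogeneous bodies and Lipschitz boundaries were studied by Francfort and Giacomini \cite{Fra-Gia}. Solutions can also be obtained through vanishing hardening \cite{BMR} or through a Norton-Hoff approximation (see, e.g., \cite{BGM}).

Our purpose is to give a simpler proof of \cite[Theorem~4.5]{DDM} in its full generality (Theorem~\ref{main}). The original proof has a static and an evolutionary layer. The static one rests on the theory of Kohn and Temam \cite{Koh-Tem}, which gives a meaning to the product of the bounded function $\sigma_D$ and the measure $p$, and provides a Green formula for it. That formula is delicate at the interface between $\Ga_0$ and $\Ga_1$ (see also \cite[Section~6]{Fra-Gia} and \cite[Section~3]{Bab-Lle}). The evolutionary layer consists of a discrete energy inequality, a Helly theorem, a continuous dependence estimate, and two separate arguments for the two halves of the energy balance.

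The closest earlier simplification, and the simplest proof known to us, is that of Solombrino \cite{Sol}. He proves time regularity estimates directly on the incremental solutions, and shows that their piecewise affine interpolants solve the problem in rate form up to a vanishing error. We take from that paper the idea of estimating the increments first. The rate form, however, involves the time derivative of the measure $p(t)$ and its product with the stress, so that this route to Theorem~\ref{main} still goes through the duality theory (see \cite[Theorem~6.1]{DDM}).

The present proof uses no such duality, and we never have to show that the stress of the solution satisfies (cf2) or (cf3). Apart from elementary analysis, we use only the three classical facts (P1)--(P3) of Section~\ref{mathprel}. There are two ideas.

The first one is to mollify the safe-load stress $\varrho$ after extending it by zero (Lemma~\ref{smooth}). Away from $\Ga_0$, the equilibrium equations bound the gradient of the mollification at scale $\e$ by $C/\e$, even across $\Ga_1$. Since the mollification vanishes at a distance of order $\e$ outside $\Om$, it is bounded near $\Ga_1$, although $\varrho$ need not be. The ordinary Green formula in $BD(\Om)$ then shows that dissipation minus work of the loads is coercive and lower semicontinuous (Proposition~\ref{coerlsc}). Nothing else is needed from the static theory.

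The second idea is to evaluate the energy balance by the trapezoidal rule, on a subdivision which is kept fixed while the time step of the scheme tends to zero. Since the elastic energy is quadratic, the defect in this balance is given by an exact formula (Lemma~\ref{identity}). It is nonnegative along stable paths and weakly$^*$ lower semicontinuous, and it is small along the incremental solutions when the subdivision is fine (Lemma~\ref{increments}). These three properties give the energy balance at once.

Several ingredients are borrowed. The incremental scheme, the linearized form of stability, the smoothing of stresses by inward translation and convolution, and the use of a cut-off near $\Ga_1$ to prove semicontinuity all appear in \cite{DDM}. What Lemma~\ref{smooth} adds to \cite[Lemma~2.3]{DDM} is the control of the tractions in $L^\infty(\Ga_1;\Rn)$. The higher integrability of $\varrho$ was observed in \cite{Koh-Tem}, and the expression \eqref{Jpsi} is modelled on the distributional pairing of \cite{Koh-Tem} and \cite{Fra-Gia}. Comparing the Euler conditions of consecutive time steps is a classical device for convex rate-independent problems (see, e.g., \cite{Han-Red} and \cite{Mie-The}), and the algebra in Lemma~\ref{identity} is that of the Crank-Nicolson scheme.

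\section{Notation and preliminary results}

\subsection{Mathematical preliminaries}\label{mathprel}{\ }

\medskip\noindent{\bf Matrices and measures.}
We take $n\ge2$ (for $n=1$ all deviators vanish and the model is linear elasticity) and put $n':=n/(n-1)$. We write $\Mnn$ for the symmetric matrices, with scalar product $\xi{\,:\,}\zeta$, and $\MD$ for the trace free ones. The deviator of $\xi$ is $\xi_D:=\xi-\frac1n(\tr\xi)I$. The product $a{\,\odot\,}b:=\frac12(a\otimes b+b\otimes a)$ satisfies $|a||b|\le\sqrt2\,|a{\,\odot\,}b|$. The closed ball with centre $y$ and radius $\e$ is $B_\e(y)$.

For a locally compact set $B\subset\Rn$, the space $M_b(B;\MD)$ of bounded measures is the dual of the separable space $C_0(B;\MD)$. The symbol $\|\cdot\|_r$ stands for the $L^r$ norm, and $\|\cdot\|_1$ also for the total variation of a measure. Brackets $\langle\cdot|\cdot\rangle$ denote duality products, in particular integrals over $\Om$, while $\langle\cdot|\cdot\rangle_\Ga$ denotes integration over $\Ga\subset\partial\Om$ with respect to the Hausdorff measure $\hn$.

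\medskip\noindent{\bf Three classical facts.}
Let $\Om$ be a bounded connected open set with $C^2$ boundary and outer unit normal $\nu$. The space $BD(\Om)$ consists of those $v\in L^1(\Om;\Rn)$ whose symmetric gradient $Ev$ is a bounded measure, and $\|v\|_{BD}:=\|v\|_1+\|Ev\|_1$.
\begin{itemize}
\smallskip
\item[(P1)] {\it Embedding and traces\/} \cite[Chapter~II, Section~2]{Tem}. The space $BD(\Om)$ is continuously embedded in $L^{n'}(\Om;\Rn)$, and there is a bounded linear trace operator from $BD(\Om)$ into $L^1(\partial\Om;\Rn)$ such that
\begin{equation}\label{green0}
\int_\Om\tau{\,:\,}dEv+\langle\dv\tau|v\rangle=\langle\tau\nu|v\rangle_{\partial\Om}
\qquad\text{for every }\tau\in C^1(\ol\Om;\Mnn)\,.
\end{equation}
If $\Ga_0\subset\partial\Om$ is relatively open and nonempty, there is a constant $C$ such that $\|v\|_{BD}\le C(\|v\|_{L^1(\Ga_0)}+\|Ev\|_1)$.
\smallskip
\item[(P2)] {\it The Lions-Ne\v cas lemma\/} \cite[Proposition~2.10]{Amr-Gir}. If $1<r<\infty$, a distribution on $\Om$ with gradient in $W^{-1,r}(\Om;\Rn)$ belongs to $L^r(\Om)$.
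\smallskip
\item[(P3)] {\it Reshetnyak's semicontinuity theorem\/} \cite[Theorem~2.38]{AFP}. If $U\subset\Rn$ is open and $H\colon\MD\to[0,+\infty[$ is convex and positively one-homogeneous, then $q\mapsto\int_UH(q/|q|)\,d|q|$ is weakly$^*$ lower semicontinuous on $M_b(U;\MD)$.
\smallskip
\end{itemize}
Here $q/|q|$ is the density of $q$ with respect to its variation. Semicontinuity is always meant along sequences.

\subsection{Mechanical preliminaries}\label{mech}{\ }

\medskip\noindent{\bf The reference configuration.}
The set $\Om$ is as above. Its boundary is the disjoint union of two relatively open sets $\Ga_0\ne\emptyset$ and $\Ga_1$ and of a set $\gamma$, which is the relative boundary of both. Near each point of $\gamma$ there are $C^2$ coordinates in which $\partial\Om$ is a hyperplane and $\gamma$ is an $(n-2)$-dimensional plane. Thus $\hn(\gamma)=0$, and locally $\Ga_0$ and $\Ga_1$ are the two sides of $\gamma$ in $\partial\Om$. The sets $\Ga_1$ and $\gamma$ may be empty.

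\medskip\noindent{\bf The material.}
The elasticity tensor $\C$ is a symmetric positive definite operator on $\Mnn$. The stored energy is $\QQ(e):=\frac12\langle\C e|e\rangle$, so that $\QQ(e)\ge\alpha_\C\|e\|_2^2$ for some $\alpha_\C>0$. The set $K$ is a compact convex neighbourhood of $0$ in $\MD$, and $R_K:=\max_{\zeta\in K}|\zeta|$. For $\xi\in\MD$ and $q\in M_b(\Om\cup\Ga_0;\MD)$ we set
$$
H(\xi):=\max_{\zeta\in K}\xi{\,:\,}\zeta\,,\qquad
\HH(q):=\int_{\Om\cup\Ga_0}H(q/|q|)\,d|q|\,.
$$
The functional $\HH$ is sublinear, i.e., subadditive and positively one-homogeneous, and $0\le\HH(q)\le R_K\|q\|_1$. In particular it is norm continuous. It is weakly$^*$ lower semicontinuous by (P3), applied with $U=\Rn\setminus\ol\Ga_1$.

\medskip\noindent{\bf The loading.}
The functions $w$, $f$, and $g$ are absolutely continuous on $[0,T]$ with values in $H^1(\Rn;\Rn)$, $L^n(\Om;\Rn)$, and $L^\infty(\Ga_1;\Rn)$. By (P1) the formula
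$$
\langle\LL(t)|v\rangle:=\langle f(t)|v\rangle+\langle g(t)|v\rangle_{\Ga_1}
$$
defines an absolutely continuous function with values in $BD(\Om)'$. Let $m(t)$ be the sum of the total variations of $w$ and $\LL$ on $[0,t]$. Then $m$ is absolutely continuous and
\begin{equation}\label{m}
\|w(t)-w(s)\|_{H^1}+\|\LL(t)-\LL(s)\|_{BD'}\le m(t)-m(s)\qquad\text{for }s\le t\,.
\end{equation}
For a.e.\ $t$ the derivatives $\dot w(t)$ and $\dot f(t)$ exist in norm, and $\dot g(t)$ exists in the weak$^*$ sense, since $L^1(\Ga_1;\Rn)$ is separable. We denote by $\dot\LL(t)$ the load associated with $\dot f(t)$ and $\dot g(t)$. For fixed $v$, the function $\langle\dot\LL(t)|v\rangle$ is the derivative of $\langle\LL(t)|v\rangle$. The norms of $\dot w(t)$ and $\dot\LL(t)$ do not exceed $\dot m(t)$.

\medskip\noindent{\bf The safe-load condition.}
For $\alpha>0$ let $K_\alpha$ be the closed convex set of all $\zeta\in\MD$ such that $\zeta+\xi\in K$ whenever $\xi\in\MD$ and $|\xi|\le\alpha$. We assume that there are $\alpha>0$ and a bounded function $\varrho\colon[0,T]\to L^2(\Om;\Mnn)$ such that, for every $t$,
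\begin{gather}
\varrho_D(t)\in K_\alpha\quad\text{a.e.\ in }\Om\,,\label{safe1}\\
\langle\varrho(t)|E\varphi\rangle=\langle\LL(t)|\varphi\rangle
\quad\text{for every }\varphi\in C^\infty_c(\Rn\setminus\ol\Ga_0;\Rn)\,.\label{safe2}
\end{gather}
Condition \eqref{safe2} is the distributional form of the equations $-\dv\varrho(t)=f(t)$ in $\Om$ and $\varrho(t)\nu=g(t)$ on $\Ga_1$.

\begin{remark}\label{hyp}
These are the hypotheses of \cite[Section~2.2]{DDM}, with two omissions. We do not ask that $\varrho$ and $\varrho_D$ be absolutely continuous in time, nor that $\C$ leave $\MD$ invariant.
\end{remark}

\subsection{Admissible displacements and strains}
For $w\in H^1(\Rn;\Rn)$ let $A(w)$ be the set of all $(u,e,p)\in BD(\Om){\times}L^2(\Om;\Mnn){\times}M_b(\Om\cup\Ga_0;\MD)$ such that
$$
Eu=e+p\ \text{ in }\Om\,,\qquad p=(w-u){\,\odot\,}\nu\,\hn\ \text{ on }\Ga_0\,.
$$
Then $A(w)=(w,Ew,0)+Z$, where $Z:=A(0)$ is a vector space. We write its elements as $z=(v,\eta,q)$, $\hat z=(\hat v,\hat\eta,\hat q)$, and so on, and we put
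$$
\|z\|:=\|\eta\|_2+\|q\|_1\,.
$$
Since $\|v\|_{L^1(\Ga_0)}\le\sqrt2\,\|q\|_1$, property (P1) gives, for all $z\in Z$ and $\tau\in C^1(\ol\Om;\Mnn)$,
\begin{gather}
\|v\|_{n'}+\|v\|_{BD}\le C\|z\|\,,\label{korn}\\
\int_{\Om\cup\Ga_0}\tau{\,:\,}dq+\langle\tau|\eta\rangle+\langle\dv\tau|v\rangle=\langle\tau\nu|v\rangle_{\Ga_1}\,.\label{green}
\end{gather}
By weak$^*$ convergence in $Z$ we mean weak$^*$ convergence in
$$
X:=L^{n'}(\Om;\Rn)\times L^2(\Om;\Mnn)\times M_b(\Om\cup\Ga_0;\MD)\,.
$$
The norm $\|\cdot\|$ is lower semicontinuous for this convergence.

\begin{lemma}\label{compact}
The space $(Z,\|\cdot\|)$ is complete, and each of its bounded sequences has a subsequence converging weakly$^*$ to an element of $Z$.
\end{lemma}

\begin{proof}
The space $X$ is the dual of a separable space, and by \eqref{korn} its norm is equivalent to $\|\cdot\|$ on $Z$. It therefore suffices to show that $Z$ is weakly$^*$ closed in $X$. If $z\in Z$, the left-hand side of \eqref{green} vanishes for every $\tau\in C^\infty_c(\Rn\setminus\ol\Ga_1;\Mnn)$, and this condition is weakly$^*$ closed. Conversely, let $z\in X$ satisfy it. Taking $\tau$ supported in $\Om$ we find $Ev=\eta+q$ in $\Om$, so that $v\in BD(\Om)$. For general $\tau$, comparison with \eqref{green0} then gives $q=-v{\,\odot\,}\nu\,\hn$ on $\Ga_0$.
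\end{proof}

\section{The minimum problem}\label{static}

For $t\in[0,T]$, $z\in Z$, and $\sigma\in L^2(\Om;\Mnn)$ we define
\begin{equation}\label{FG}
F_t(z):=\HH(q)-\langle\LL(t)|v\rangle\,,\qquad
G_t(\sigma;z):=\langle\sigma|\eta\rangle+F_t(z)\,.
\end{equation}
Both functionals are sublinear in $z$. Throughout this section the time $t$ is fixed and is dropped from the notation. One step of the incremental scheme consists in solving, for a given $e_*\in L^2(\Om;\Mnn)$, the problem
\begin{equation}\label{minp}
\min_{z\in Z}\,\{\QQ(e_*+\eta)+F(z)\}\,.
\end{equation}

\subsection{Smoothing the safe-load stress}
We would like to take $\tau=\varrho$ in \eqref{green}. As the trace of $v$ is merely integrable, we need approximations of $\varrho$ whose tractions on $\Ga_1$ are uniformly bounded.

\begin{lemma}\label{smooth}
We have $\varrho\in L^n(\Om;\Mnn)$. Moreover, for small $\e>0$ there exist $\varrho_\e\in C^1(\ol\Om;\Mnn)$, with $(\varrho_\e)_D\in K_\alpha$ everywhere on $\ol\Om$, such that, as $\e\to0$,
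\begin{gather}
\varrho_\e\to\varrho\quad\text{and}\quad-\dv\varrho_\e\to f\quad\text{strongly in }L^n(\Om)\,,\label{conv1}\\
\varrho_\e\nu\wto g\quad\text{weakly$^*$ in }L^\infty(\Ga_1;\Rn)\,.\label{conv2}
\end{gather}
\end{lemma}

\begin{proof}
Every matrix field $\tau$ satisfies
\begin{equation}\label{pressure}
\tfrac1n\nabla\tr\tau=\dv\tau-\dv\tau_D\,.
\end{equation}
For $\tau=\varrho$ the right-hand side lies in $W^{-1,n}(\Om;\Rn)$, because $f\in L^n$ and $\varrho_D\in L^\infty$. Hence $\varrho\in L^n$ by (P2).

\smallskip\noindent{\it Step 1: the translations.}
Extend $\nu$ to a field in $C^1_c(\Rn;\Rn)$. Choose $\mu\in C^1_c(\Rn;\Rn)$ which is tangent to $\partial\Om$ and which, on $\gamma$, is the unit conormal pointing into $\Ga_1$ (extend the conormal and subtract its component along $\nu$; if $\gamma=\emptyset$, take $\mu=0$). For $-1\le\lambda\le1$ let
$$
\Phi^\lambda_\e(x):=x+2\e\big(\mu(x)+\lambda\nu(x)\big)\,.
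$$
We claim that, for all small $\e$,
\begin{itemize}
\item[(a)] $B_\e(\Phi^{-1}_\e(x))\subset\Om$ for $x\in\ol\Om$;
\item[(b)] $B_\e(\Phi^{1}_\e(x))\cap\ol\Om=\emptyset$ for $x\in\partial\Om$;
\item[(c)] $B_\e(\Phi^\lambda_\e(x))\cap\ol\Ga_0=\emptyset$ for $x\in\Ga_1$ and $-1\le\lambda\le1$.
\end{itemize}
The superscript of $\Phi_\e$ is always the value of $\lambda$; no inverse maps will occur.

By compactness it is enough to check the claim for $x$ near a given point $x_0$. This is trivial in (a) if $x_0\in\Om$, and in (c) if $x_0\in\Ga_1$. Write a point of the ball as $y=\Phi^\lambda_\e(x)+\e b$, with $|b|\le1$. If $x_0\in\partial\Om$, let $d$ be a local $C^1$ defining function of $\Om$, negative inside, with $\nabla d(x_0)=\nu(x_0)$. As $(x,\e)\to(x_0,0)$ we have, uniformly in $\lambda$ and $b$,
$$
d(y)=d(x)+\e\big(2\lambda+b\cdot\nu(x_0)+o(1)\big)\,,
$$
which gives (a) and (b). If $x_0\in\gamma$, a linear combination of the two coordinates that define $\gamma$ provides a local $C^1$ function $h$ with $h>0$ on $\Ga_1$, $h\le0$ on $\ol\Ga_0$, and $\nabla h(x_0)=\mu(x_0)$. Then
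$$
h(y)=h(x)+\e\big(2+b\cdot\mu(x_0)+o(1)\big)\,,
$$
which is positive for $x\in\Ga_1$. This gives (c).

\smallskip\noindent{\it Step 2: convergence in $\Om$.}
Extend $\varrho$ and $f$ by zero outside $\Om$. Let $\theta_\e(x)=\e^{-n}\theta(x/\e)$ be a standard nonnegative mollifier supported in $B_\e(0)$, and set
$$
\tau_\e:=\varrho*\theta_\e\,,\qquad\varrho_\e:=\tau_\e\circ\Psi_\e\,,\qquad
\text{where }\ \Psi_\e(x):=x+2\e\big(\mu(x)-\nu(x)\big)
$$
is the map in (a). For $x\in\ol\Om$ the matrix $\varrho_\e(x)$ is an average of values taken by $\varrho$ in $\Om$, so its deviator belongs to $K_\alpha$. By (a) we also have $\dv\tau_\e=-f*\theta_\e$ on $\Psi_\e(\ol\Om)$, and the chain rule yields
\begin{equation}\label{chain}
|\dv\varrho_\e+(f*\theta_\e)\circ\Psi_\e|\le C\,|\e\nabla\tau_\e|\circ\Psi_\e\qquad\text{in }\Om\,.
\end{equation}
In $L^n(\Rn)$ we have $\tau_\e\to\varrho$, $f*\theta_\e\to f$, and $\e\nabla\tau_\e\to0$. The last convergence holds because the kernel $\e\nabla\theta_\e=\e^{-n}(\nabla\theta)(\cdot/\e)$ has integral zero. The maps $\Psi_\e$ are diffeomorphisms tending to the identity in $C^1$, so composition with them is uniformly bounded on $L^n(\Rn)$ and tends strongly to the identity operator. Thus \eqref{conv1} follows from \eqref{chain}.

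\smallskip\noindent{\it Step 3: convergence on $\Ga_1$.}
Suppose that $B_\e(y)\cap\ol\Ga_0=\emptyset$. Then we may test \eqref{safe2} with $\theta_\e(y-\cdot)$ times a constant vector, and we get
$$
-\dv\tau_\e(y)=\int_\Om\theta_\e(y-x)f(x)\,dx+\int_{\Ga_1}\theta_\e(y-x)g(x)\,d\hn(x)\,.
$$
Both integrals are bounded by $C/\e$, since $\|\theta_\e\|_{n'}\le C/\e$ and $\hn(\partial\Om\cap B_\e(y))\le C\e^{n-1}$. Moreover $|\nabla(\tau_\e)_D|\le C/\e$, since $\varrho_D$ is bounded. By \eqref{pressure} we conclude that
$$
|\nabla\tau_\e(y)|\le C/\e\,.
$$
Now let $x\in\Ga_1$. By (c) this bound holds along the segment from $\Psi_\e(x)$ to $\Phi^1_\e(x)$, which has length $4\e$. By (b) the function $\tau_\e$ vanishes at the second endpoint. Therefore $|\varrho_\e|\le4C$ on $\Ga_1$.

For $\varphi\in C^\infty_c(\Rn\setminus\ol\Ga_0;\Rn)$, \eqref{conv1} and \eqref{safe2} give
$$
\langle\varrho_\e\nu|\varphi\rangle_{\Ga_1}
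=\langle\varrho_\e|E\varphi\rangle+\langle\dv\varrho_\e|\varphi\rangle
\ \to\ \langle\varrho|E\varphi\rangle-\langle f|\varphi\rangle=\langle g|\varphi\rangle_{\Ga_1}\,.
$$
These functions $\varphi$ are dense in $L^1(\Ga_1;\Rn)$, so the uniform bound implies \eqref{conv2}.
\end{proof}

\subsection{Coercivity and semicontinuity}
The trace operator on $BD(\Om)$ is not weakly$^*$ continuous, so the two terms of $F$ must be treated together.

\begin{proposition}\label{coerlsc}
The functional $F$ is weakly$^*$ lower semicontinuous on $Z$, and
\begin{equation}\label{coer}
F(z)+\langle\varrho|\eta\rangle\ge\alpha\|q\|_1\qquad\text{for every }z\in Z\,.
\end{equation}
\end{proposition}

\begin{proof}
For $\psi\in C^1(\ol\Om)$ with $\psi\ge0$ let
\begin{equation}\label{Jpsi}
J_\psi(z):=\HH(\psi q)-\langle f|\psi v\rangle-\langle g|\psi v\rangle_{\Ga_1}
+\langle\psi\varrho|\eta\rangle+\langle\varrho\nabla\psi|v\rangle\,.
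\end{equation}
This expression is additive in $\psi$, and $J_1(z)=F(z)+\langle\varrho|\eta\rangle$. Writing \eqref{green} for $\tau=\psi\varrho_\e$ and using Lemma~\ref{smooth}, we obtain
$$
J_\psi(z)=\lim_{\e\to0}\int_{\Om\cup\Ga_0}\psi\,\big\{H(\xi)-(\varrho_\e)_D{\,:\,}\xi\big\}\,d|q|\,,
\qquad\xi:=q/|q|\,.
$$
Since $|\xi|=1$ and $(\varrho_\e)_D+\alpha\xi\in K$, the quantity in braces lies between $\alpha$ and $2R_K$. Hence
\begin{equation}\label{twosided}
\alpha\|\psi q\|_1\le J_\psi(z)\le2R_K\|\psi q\|_1\,.
\end{equation}
The choice $\psi=1$ proves \eqref{coer}.

Next take $\psi_j\in C^1(\ol\Om)$ such that $0\le\psi_j\le1$, $\psi_j=0$ on $\Ga_1$, and $\psi_j\to1$ pointwise on $\Om\cup\Ga_0$. By \eqref{twosided} the difference $J_1(z)-J_{\psi_j}(z)=J_{1-\psi_j}(z)$ is nonnegative and tends to zero, so $J_1=\sup_jJ_{\psi_j}$. In $J_{\psi_j}$ the integral over $\Ga_1$ is absent, the first term is lower semicontinuous, and the other terms are weakly$^*$ continuous, because $f$ and $\varrho$ belong to $L^n$. Therefore $J_1$ is lower semicontinuous, and so is $F$.
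\end{proof}

\subsection{Existence of a minimizer and Euler conditions}

\begin{theorem}\label{step}
Problem \eqref{minp} has a solution $z$. The stress $\sigma:=\C(e_*+\eta)$ satisfies
\begin{equation}\label{euler}
G(\sigma;z)=0\qquad\text{and}\qquad G(\sigma;\hat z)\ge0\quad\text{for every }\hat z\in Z\,.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{coer} the functional in \eqref{minp} is bounded from below by
$$
\alpha_\C\|e_*+\eta\|_2^2-\|\varrho\|_2\|\eta\|_2+\alpha\|q\|_1\,,
$$
so minimizing sequences are bounded in $Z$. A minimizer $z$ exists by Lemma~\ref{compact} and Proposition~\ref{coerlsc}. The function $\lambda\mapsto\QQ(e_*+\lambda\eta)+\lambda F(z)$, $\lambda>0$, is minimal at $\lambda=1$, where its derivative is $G(\sigma;z)$. This proves the equality. Comparing $z$ with $z+\lambda\hat z$ and using the sublinearity of $F$, we find $\lambda G(\sigma;\hat z)+\lambda^2\QQ(\hat\eta)\ge0$ for all $\lambda>0$. This proves the inequality.
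\end{proof}

\section{Quasistatic evolution}

A {\it subdivision\/} of $[0,t]$ is a finite set $P=\{0=s_0<s_1<\dots<s_N=t\}$. For any function $a$ defined on $P$ we write
$$
\delta a_j:=a(s_j)-a(s_{j-1})\,,\qquad\bar a_j:=\tfrac12\big(a(s_j)+a(s_{j-1})\big)\,.
$$
We measure the size of $P$ by $\omega(P):=\max_j\delta m_j$, with $m$ as in \eqref{m}. This number tends to zero with the mesh of $P$. The {\it dissipation\/} of a function $p\colon[0,T]\to M_b(\Om\cup\Ga_0;\MD)$ is
$$
\D_\HH(p;0,t):=\sup_P\sum_{j=1}^N\HH(\delta p_j)\,,
$$
where $P$ runs over the subdivisions of $[0,t]$.

\subsection{Definition and existence result}
The following notion of solution is that of \cite[Definition~4.2]{DDM}.

\begin{definition}
A triple $(u,e,p)$ is {\it stable at time $t$\/} if it belongs to $A(w(t))$ and
$$
\QQ(e)-\langle\LL(t)|u\rangle\le\QQ(\hat e)+\HH(\hat p-p)-\langle\LL(t)|\hat u\rangle
\qquad\text{for all }(\hat u,\hat e,\hat p)\in A(w(t))\,.
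$$
A function $t\mapsto(u(t),e(t),p(t))$, with stress $\sigma(t):=\C e(t)$, is a {\it quasistatic evolution\/} on $[0,T]$ if
\begin{itemize}
\smallskip
\item[(qs1)] $(u(t),e(t),p(t))$ is stable at time $t$ for each $t\in[0,T]$;
\smallskip
\item[(qs2)] $p$ has bounded variation with values in $M_b(\Om\cup\Ga_0;\MD)$ and, for each $t\in[0,T]$,
\end{itemize}
\begin{equation}\label{balance}
\begin{split}
&\QQ(e(t))-\langle\LL(t)|u(t)\rangle+\D_\HH(p;0,t)=\QQ(e(0))-\langle\LL(0)|u(0)\rangle\\
&\qquad+\int_0^t\big\{\langle\sigma(s)|E\dot w(s)\rangle-\langle\LL(s)|\dot w(s)\rangle-\langle\dot\LL(s)|u(s)\rangle\big\}\,ds\,.
\end{split}
\end{equation}
\end{definition}

\begin{remark}\label{stable}
Let $(u,e,p)\in A(w(t))$. Writing the competitors as $(u,e,p)+\hat z$, we see that stability means $G_t(\C e;\hat z)+\QQ(\hat\eta)\ge0$ for every $\hat z\in Z$. The two terms are positively homogeneous of degrees one and two, so the triple is stable if and only if $G_t(\C e;\cdot)\ge0$ on $Z$.
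\end{remark}

\begin{theorem}\label{main}
Assume the hypotheses of Section~\ref{mech}, and let $(u_0,e_0,p_0)$ be stable at time $0$. Then there is a quasistatic evolution with $(u(0),e(0),p(0))=(u_0,e_0,p_0)$. It can be chosen absolutely continuous with values in $BD(\Om){\times}L^2(\Om;\Mnn){\times}M_b(\Om\cup\Ga_0;\MD)$.
\end{theorem}

By Remark~\ref{hyp} this statement contains \cite[Theorem~4.5]{DDM}. In the proof we work with {\it paths\/} $t\mapsto z(t)\in Z$, defined on subsets of $[0,T]$. To a path we always associate
\begin{equation}\label{assoc}
(u(t),e(t),p(t)):=z(t)+(w(t),Ew(t),0)\in A(w(t))\,,\qquad\sigma(t):=\C e(t)\,.
\end{equation}
The initial condition becomes $z(0)=z_0:=(u_0-w(0),e_0-Ew(0),p_0)$. From now on $C$ denotes various constants which depend only on the data of the problem.

\subsection{The discrete energy identity}
Let $P$ be a subdivision of $[0,t]$, and let $z$ be a path defined at least on $P$. We set
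\begin{equation}\label{S}
S_P(z):=\frac12\sum_{j=1}^N\big\{G_{s_{j-1}}(\sigma(s_{j-1});\delta z_j)+G_{s_j}(\sigma(s_j);\delta z_j)\big\}\,.
\end{equation}
By Remark~\ref{stable} this quantity is nonnegative along stable paths. Of the next two formulas, the first will give its semicontinuity, and the second identifies it with the defect in a discrete version of \eqref{balance}.

\begin{lemma}\label{identity}
For every path $z$ defined on $P$,
\begin{align}
S_P(z)&=\QQ(e(t))-\QQ(e(0))
+\sum_{j=1}^N\big\{\tfrac12(F_{s_{j-1}}+F_{s_j})(\delta z_j)-\langle\bar\sigma_j|E\delta w_j\rangle\big\}\label{S1}\\
&=\QQ(e(t))-\langle\LL(t)|u(t)\rangle-\QQ(e(0))+\langle\LL(0)|u(0)\rangle+\sum_{j=1}^N\HH(\delta p_j)\label{S2}\\
&\qquad-\sum_{j=1}^N\big\{\langle\bar\sigma_j|E\delta w_j\rangle-\langle\bar\LL_j|\delta w_j\rangle-\langle\delta\LL_j|\bar u_j\rangle\big\}\,.\notag
\end{align}
\end{lemma}

\begin{proof}
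We have $\delta z_j=(\delta u_j-\delta w_j,\,\delta e_j-E\delta w_j,\,\delta p_j)$. In view of \eqref{FG}, the two formulas follow by summing over $j$ the identities
\begin{gather*}
\langle\bar\sigma_j|\delta e_j\rangle=\QQ(e(s_j))-\QQ(e(s_{j-1}))\,,\\
\langle\bar\LL_j|\delta u_j\rangle+\langle\delta\LL_j|\bar u_j\rangle
=\langle\LL(s_j)|u(s_j)\rangle-\langle\LL(s_{j-1})|u(s_{j-1})\rangle\,,
\end{gather*}
the first of which uses the symmetry of $\C$.
\end{proof}

\subsection{The incremental solutions}
Let $P_k$ be the subdivision of $[0,T]$ with nodes $t_i:=i2^{-k}T$. We define a path $z^k$ on $P_k$, with associated fields $u^k$, $e^k$, $p^k$, $\sigma^k$, by induction. We start from $z^k(0):=z_0$. The increment $z^k(t_i)-z^k(t_{i-1})$ is then chosen as a solution of \eqref{minp} at time $t_i$, with
$$
e_*:=\eta^k(t_{i-1})+Ew(t_i)\,.
$$
The stress in Theorem~\ref{step} is then $\sigma^k(t_i)$, so that
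\begin{align}
G_{t_i}(\sigma^k(t_i);\hat z)&\ge0\qquad\text{for }i\ge0\text{ and }\hat z\in Z\,,\label{dstab}\\
G_{t_i}(\sigma^k(t_i);z^k(t_i)-z^k(t_{i-1}))&=0\qquad\text{for }i\ge1\,.\label{dflow}
\end{align}
The case $i=0$ of \eqref{dstab} is the stability of the initial datum.

\begin{lemma}\label{increments}
For all sufficiently large $k$ we have
\begin{alignat}{2}
\|z^k(t)-z^k(s)\|&\le C\,(m(t)-m(s))\qquad&&\text{for all }s\le t\text{ in }P_k\,,\label{lip}\\
S_P(z^k)&\le C\,\omega(P)\qquad&&\text{for all subdivisions }P\subset P_k\,.\label{small}
\end{alignat}
\end{lemma}

\begin{proof}
We omit the index $k$. A subscript $i$ denotes the value at $t_i$, and increments refer to $P_k$. By \eqref{dflow} and \eqref{coer} we have $\alpha\|\delta q_i\|_1\le\langle\varrho_i-\sigma_i|\delta\eta_i\rangle$. Since $\varrho$ and $Ew$ are bounded in $L^2$, it follows that
\begin{equation}\label{est1}
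\|\delta z_i\|\le C\,(1+\|\eta_i\|_2)\,\|\delta\eta_i\|_2\,.
\end{equation}
Subtracting the inequality $G_{t_{i-1}}(\sigma_{i-1};\delta z_i)\ge0$ from \eqref{dflow}, we get $\langle\delta\sigma_i|\delta\eta_i\rangle\le\langle\delta\LL_i|\delta v_i\rangle$. Hence, by \eqref{m} and \eqref{korn},
\begin{equation}\label{est2}
2\alpha_\C\|\delta\eta_i\|_2^2\le\langle\delta\LL_i|\delta v_i\rangle-\langle\C E\delta w_i|\delta\eta_i\rangle\le C\,\delta m_i\,\|\delta z_i\|\,.
\end{equation}
These two estimates give a constant $C_1$, independent of $i$ and $k$, such that
\begin{equation}\label{est3}
\|\delta\eta_i\|_2\le C_1\,\delta m_i\,(1+\|\eta_i\|_2)\,.
\end{equation}
If $k$ is so large that $C_1\omega(P_k)\le\frac12$, we deduce that
$$
1+\|\eta_i\|_2\le\frac{1+\|\eta_{i-1}\|_2}{1-C_1\delta m_i}\le\exp(2C_1\delta m_i)\,(1+\|\eta_{i-1}\|_2)\,.
$$
Thus $1+\|\eta_i\|_2\le\exp(2C_1m(T))(1+\|\eta_0\|_2)$ for every $i$. Now \eqref{est1} and \eqref{est3} yield $\|\delta z_i\|\le C\delta m_i$, and \eqref{lip} follows by summation.

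Let $s<t$ be points of $P_k$, and let $r$ be either of them. By subadditivity and \eqref{dflow},
\begin{align*}
G_r(\sigma(r);z(t)-z(s))
&\le\sum_{s<t_i\le t}\big\{G_r(\sigma(r);\delta z_i)-G_{t_i}(\sigma_i;\delta z_i)\big\}\\
&=\sum_{s<t_i\le t}\big\{\langle\sigma(r)-\sigma_i|\delta\eta_i\rangle-\langle\LL(r)-\LL_i|\delta v_i\rangle\big\}\,.
\end{align*}
By \eqref{m}, \eqref{korn}, and \eqref{lip}, the last sum is at most $C(m(t)-m(s))^2$. Applying this bound to each pair of consecutive points of $P$, we obtain $S_P(z)\le C\,m(T)\,\omega(P)$.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $P_\infty:=\bigcup_kP_k$ is countable and dense in $[0,T]$. For $t\in P_\infty$ the element $z^k(t)$ is defined for large $k$, and is bounded by \eqref{lip}. By Lemma~\ref{compact} and a diagonal argument we may pass to a subsequence such that
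$$
z^k(t)\wto z(t)\quad\text{weakly$^*$ in $Z$ for every }t\in P_\infty\,.
$$
Clearly $z(0)=z_0$, and $z$ inherits the estimate \eqref{lip}. As $Z$ is complete and $m$ is continuous, $z$ extends to a path on $[0,T]$ such that
$$
\|z(t)-z(s)\|\le C\,(m(t)-m(s))\qquad\text{for }0\le s\le t\le T\,.
$$
By \eqref{korn}, the functions $u$, $e$, $p$ associated with $z$ in \eqref{assoc} are absolutely continuous in the spaces of the statement. In particular $p$ has bounded variation.

\smallskip\noindent{\it Global stability.}
Fix $\hat z\in Z$. If $t\in P_\infty$, then $\sigma^k(t)\wto\sigma(t)$ weakly in $L^2$, so \eqref{dstab} gives $G_t(\sigma(t);\hat z)\ge0$. By continuity this holds for all $t\in[0,T]$, and (qs1) follows from Remark~\ref{stable}.

\smallskip\noindent{\it Energy balance.}
A subdivision $P\subset P_\infty$ is contained in $P_k$ for large $k$. Write \eqref{S1} for $z^k$. The term $\QQ(e^k(0))=\QQ(e_0)$ does not depend on $k$. All the other terms are weakly$^*$ lower semicontinuous, by the convexity of $\QQ$ and by Proposition~\ref{coerlsc}. Hence $S_P(z)\le\liminf_kS_P(z^k)$. Together with (qs1) and \eqref{small}, this gives
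\begin{equation}\label{squeeze}
0\le S_P(z)\le C\,\omega(P)\,.
\end{equation}
For a fixed number of nodes, both $S_P(z)$ and $\omega(P)$ depend continuously on the nodes. Therefore \eqref{squeeze} holds for every subdivision of every interval $[0,t]$ with $0<t\le T$.

Fix such a $t$, and choose a sequence of subdivisions $P$ of $[0,t]$ along which $\sum_j\HH(\delta p_j)\to\D_\HH(p;0,t)$. Adding nodes does not decrease these sums, so we may assume that the mesh tends to zero. Then $S_P(z)\to0$ by \eqref{squeeze}. The last sum in \eqref{S2} equals
$$
\int_0^t\big\{\langle\bar\sigma(s)|E\dot w(s)\rangle-\langle\bar\LL(s)|\dot w(s)\rangle-\langle\dot\LL(s)|\bar u(s)\rangle\big\}\,ds\,,
$$
where $\bar\sigma$, $\bar\LL$, $\bar u$ take the values $\bar\sigma_j$, $\bar\LL_j$, $\bar u_j$ on ${]s_{j-1},s_j[}$. By continuity these step functions converge uniformly to $\sigma$, $\LL$, $u$ in $L^2(\Om;\Mnn)$, $BD(\Om)'$, $BD(\Om)$, respectively. The norms of $\dot w$ and $\dot\LL$ are bounded by the integrable function $\dot m$, so the integral converges to the one in \eqref{balance}. Passing to the limit in \eqref{S2}, we obtain \eqref{balance}.
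\end{proof}

\end{document}
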